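\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{criterion}{Criterion}
\newcommand{\q}{{\bf q}}
\newcommand{\F}{{\bf F}}
\newcommand{\G}{{\bf G}}

\title[Choreographies with unequal masses]{Choreographies with unequal masses in the curved $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a choreography, $n$ bodies follow one another along a closed curve at equal time intervals. Chenciner asked whether their masses can be unequal. We show that they can in spaces of constant positive curvature. We first prove that the $2$-sphere carries a rigid choreography with unequal masses exactly when $n\equiv0$ or $1\pmod 4$, that the orbit is then unique, and we find all its masses. Next we drop rigidity and classify the choreographies of at most five bodies with unequal masses on surfaces of constant nonzero curvature: the sphere has two, and the hyperbolic plane has none. Finally, we construct knotted choreographies on the $3$-sphere in which two arbitrary masses alternate. For the potential given by the Green function of the $3$-sphere, every nontrivial torus knot occurs.
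\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with choreographies, the periodic solutions of the $n$-body problem in which all the particles travel on one curve, separated by equal intervals of time. We consider them in spaces of constant curvature, where the cotangent potential takes the place of Newton's.

The oldest choreography is Lagrange's rotating triangle with equal masses. The subject took its present form with the figure-eight orbit, found numerically by Moore, \cite{Moore}, and proved to exist by Chenciner and Montgomery, \cite{CM}. Many other examples followed, \cite{CGMS}, \cite{Yu}, including some on the sphere, \cite{MG}. In all of them the masses are equal.

Chenciner asked whether this must be so, \cite{Chen}, and called a choreography with unequal masses \emph{perverse}. He showed that such an orbit would solve the equations of motion for a whole linear family of masses, and he ruled it out for fewer than six bodies in the Euclidean plane. His question has led to the study of solutions shared by several systems of masses, \cite{Celli}, \cite{BCS}, \cite{Shi}, but none of the Newtonian examples found there is a choreography. Tibboel extended the question to spaces of constant curvature, \cite{Tib}, and obtained equal-mass results for small $n$. For four bodies he left open the possibility that two values alternate.

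We answer the question in positive curvature: perverse choreographies exist, and the least number of bodies for which they do is four. Two of our examples can be checked at a glance. Inscribe a cube in the sphere and rotate one face about its axis; its vertices can carry any masses $m,m',m,m'$. Inscribe an icosahedron and rotate the five neighbours of a vertex; they can carry five different masses. These orbits are the first members of an infinite family, and they are exceptions to the equal-mass theorem for regular polygons stated in \cite{Diacu}. Our other examples are knotted and fully $3$-dimensional. All of them rely on the curvature, and we do not decide Chenciner's question in Euclidean space.

Section 2 contains the equations of motion. In Section 3 we define choreographies and express the conditions on their masses in Fourier form. In Section 4 we find all the rigid perverse choreographies of the $2$-sphere, for every $n$. In Section 5 we show that, for $n\le5$, surfaces of nonzero constant curvature have no other perverse choreographies,, rigid or not, which settles the case left open in \cite{Tib}. Section 6 deals with the $3$-sphere. There we construct perverse choreographies on torus knots, first for the cotangent potential and then for a gravitational potential with no antipodal singularity.

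\section{Equations of motion}

We recall here the equations of the curved $n$-body problem, \cite{DPS}, \cite{DSZ}. After a change of units, the curvature is $\sigma=\pm1$. For $d=2$ or $3$, endow $\mathbb R^{d+1}$ with the product
$$
{\bf a}\odot{\bf b}=a_1b_1+\dots+a_db_d+\sigma a_{d+1}b_{d+1}.
$$
The equation $\q\odot\q=\sigma$ defines the sphere ${\bf S}^d$ if $\sigma=1$. If $\sigma=-1$, its upper sheet is the hyperbolic space ${\bf H}^d$.

We label the bodies by the integers modulo $n$, $n\ge2$, and denote their masses by $m_i>0$ and their positions by $\q_i$. The number $c_{ij}=\sigma\,\q_i\odot\q_j$ is the cosine, or the hyperbolic cosine, of a mutual distance. The motion is governed by the system
\begin{equation}\label{motion}
\ddot\q_i+\sigma(\dot\q_i\odot\dot\q_i)\q_i=\sum_{j\ne i}m_jA(c_{ij})(\q_j-c_{ij}\q_i),\qquad A(c)=|1-c^2|^{-3/2}.
\end{equation}
Collisions and antipodal pairs, where $c_{ij}=\pm1$, are excluded. The vector $\q_j-c_{ij}\q_i$ is the orthogonal projection of $\q_j$ on the tangent space at $\q_i$, and its length is $|1-c_{ij}^2|^{1/2}$.

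On the sphere, $A$ is the derivative of $\cot\delta$ with respect to $c=\cos\delta$. We will need to split it into two parts. For $-1\le c<1$, put
\begin{equation}\label{green}
A_*(c)=\int_1^\infty\frac{w(\lambda)\,d\lambda}{(\lambda-c)^2},\qquad w(\lambda)=\frac{\lambda}{\pi\sqrt{\lambda^2-1}}.
\end{equation}
The classical formula $\int_0^\infty(\cosh t-\cos\delta)^{-1}dt=(\pi-\delta)/\sin\delta$, multiplied by $c/\pi$ and differentiated, shows that $A_*$ is the derivative with respect to $c$ of
\begin{equation}\label{greenpot}
\frac{\pi-\delta}{\pi}\cot\delta.
\end{equation}
Subtracting from \eqref{greenpot} its value at $\pi-\delta$ leaves $\cot\delta$. Therefore
\begin{equation}\label{split}
A(c)=A_*(c)+A_*(-c),\qquad -1<c<1.
\end{equation}
Up to constants, \eqref{greenpot} is the Green function of the Laplacian of ${\bf S}^3$. The function $A_*$ is positive, continuous and strictly increasing on $[-1,1)$, and it tends to infinity at $1$.

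\section{Choreographies and their masses}

In this section we give the basic definitions and the criterion on which the rest of the paper depends. Throughout, we write
$$
\theta_j=2\pi j/n,\qquad \zeta=e^{2\pi\mathrm i/n},\qquad h=\lfloor n/2\rfloor.
$$

\begin{definition}
A solution of system \eqref{motion} is a choreography if $\q_j(t)=\q(t+jT/n)$ for all $j$, where $\q$ is a nonconstant curve of least period $T$. The choreography is perverse if its masses are not all equal.
\end{definition}

\begin{definition}
A choreography is rigid if it is a relative equilibrium, i.e.\ if its configuration is moved by a one-parameter group of isometries.
\end{definition}

For a $T$-periodic curve $\q$ whose shifts $\q_j$ avoid the singularities, define
$$
\F_j=A(c_{0j})(\q_j-c_{0j}\q_0),\qquad \G_k=\sum_{j=1}^{n-1}\zeta^{jk}\F_j.
$$
Each $\F_j(t)$ is a nonzero real vector, whereas $\G_k(t)$ is complex, with $\G_{-k}=\overline{\G}_k$. We expand the masses as $m_j=\sum_{k=0}^{n-1}\widehat m_k\zeta^{jk}$, so $\widehat m_0$ is their mean.

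The equations of motion form a circulant linear system in the masses. This fact was used for polygons in \cite{PW} and \cite{Diacu}, and for choreographies in \cite{Chen} and \cite{Tib}. We record it as follows.

\begin{criterion}\label{crit}
The curve $\q$ defines a choreography with masses $m_0,\dots,m_{n-1}$ if and only if, at all times,
\begin{equation}\label{mean}
\ddot\q+\sigma(\dot\q\odot\dot\q)\q=\widehat m_0\G_0
\end{equation}
and $\widehat m_k\G_k={\bf 0}$ for $k=\overline{1,h}$.
\end{criterion}

\begin{proof}
At time $t-iT/n$, the equation of the body $m_i$ says that the left side of \eqref{mean} equals
$$
\sum_{j=1}^{n-1}m_{i+j}\F_j(t)=\sum_{k=0}^{n-1}\zeta^{ik}\widehat m_k\G_k(t).
$$
The functions $i\mapsto\zeta^{ik}$ are linearly independent, and the terms of indices $k$ and $n-k$ are conjugate. The criterion follows.
\end{proof}

\section{Rigid choreographies on the $2$-sphere}

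Our aim in this section is to find all the rigid perverse choreographies of ${\bf S}^2$. We will evaluate the sums $\G_k$ by means of \eqref{split} and the Poisson kernel; integral representations have served a similar purpose in the Euclidean case, \cite{BE}. For $u>1$ and $k=\overline{1,h}$, let
$$
f_k(u)=\sum_{j=1}^{n-1}\frac{\cos(k-1)\theta_j-\cos k\theta_j}{u-\cos\theta_j},
$$
$$
g_k(u)=(-1)^{k-1}\sum_{j=1}^{n-1}\frac{\cos(k-1)\theta_j-\cos k\theta_j}{u+\cos\theta_j}.
$$

\begin{lemma}\label{sums}
For $u>1$ and $k=\overline{1,h}$, we have $f_k'(u)<0$ and $g_k'(u)<0$. Moreover, the function $-(u+1)g_h'(u)$ is decreasing.
\end{lemma}

\begin{proof}
Put $u=\cosh2s$, $s>0$, and $\rho=\pm e^{-2s}$. From the expansion
$$
\frac1{u\mp\cos\theta}=\frac1{\sinh2s}\sum_{p\in\mathbb Z}\rho^{|p|}e^{\mathrm ip\theta}
$$
we obtain, for $0\le k\le n$,
$$
\sum_{j=0}^{n-1}\frac{\cos k\theta_j}{u\mp\cos\theta_j}=\frac{n}{\sinh2s}\cdot\frac{\rho^k+\rho^{n-k}}{1-\rho^n}.
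$$
The term $j=0$ cancels in the difference of two such sums. With $l=n-2k+1$, so that $1\le l<n$, we find
$$
f_k=\frac{n\sinh ls}{\cosh s\,\sinh ns},\qquad
g_k=\begin{cases}
\dfrac{n\cosh ls}{\sinh s\,\sinh ns},& n\text{ even},\\[3mm]
\dfrac{n\sinh ls}{\sinh s\,\cosh ns},& n\text{ odd}.
\end{cases}
$$
The first two expressions have negative derivative in $s$, since $l\tanh ls<l\coth ls<n\coth ns$. In the third, $l$ is even, and
$$
\frac{\sinh ls}{\sinh s}=2\bigl[\cosh s+\cosh3s+\dots+\cosh(l-1)s\bigr].
$$
Each quotient $\cosh ps/\cosh ns$ with $0<p<n$ has negative derivative, so the first claim holds.

The function $g_h$ is rational, and its only possible poles are simple ones at $-\cos\theta_j$, $j=\overline{1,h}$. By the above formulas, it is asymptotic to $Cu^{-h}$ at infinity, with $C>0$. Hence $g_h(u)=C\prod_{j=1}^h(u+\cos\theta_j)^{-1}$, and
$$
-(u+1)g_h'(u)=g_h(u)\sum_{j=1}^h\frac{u+1}{u+\cos\theta_j}
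$$
is a product of two positive decreasing functions.
\end{proof}

A rigid choreography of ${\bf S}^2$ is a uniform rotation. In suitable coordinates,
\begin{equation}\label{circle}
\q(t)=(r\cos\omega t,\ r\sin\omega t,\ z),\qquad r^2+z^2=1,\quad r,\omega>0,\quad z\ge0.
\end{equation}
The lemma allows us to determine when such an orbit is perverse.

\begin{theorem}\label{rigid}
The curved $n$-body problem on ${\bf S}^2$ has a rigid perverse choreography if and only if $n\equiv0$ or $1\pmod4$. For each such $n$, exactly one radius $r=r_n$ occurs in \eqref{circle}, and $0<r_n<1$. The masses for which this radius gives a choreography are precisely the positive numbers of the form
\begin{equation}\label{masses}
m_j=m+\operatorname{Re}(b\,\zeta^{hj}),\qquad m>0,\quad b\in\mathbb C,
\end{equation}
and the angular velocity depends only on $m$ and $n$.
\end{theorem}

\begin{proof}
By rotational symmetry, it suffices to check Criterion \ref{crit} at $t=0$. Write
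$$
c_j=c_{0j}=1-r^2(1-\cos\theta_j),\qquad S_k=\sum_{j=1}^{n-1}A(c_j)\cos k\theta_j,
$$
and $D_k=S_{k-1}-S_k$. In the tangent frame ${\bf e}_1=(-z,0,r)$, ${\bf e}_2=(0,1,0)$, we have
$$
\F_j=A(c_j)\bigl[rz(1-\cos\theta_j){\bf e}_1+r\sin\theta_j\,{\bf e}_2\bigr],
$$
and consequently
\begin{equation}\label{G}
2\G_k=rz(D_{k+1}-D_k){\bf e}_1+\mathrm ir(D_{k+1}+D_k){\bf e}_2.
\end{equation}
In particular, $\G_0=rzD_1{\bf e}_1$, with $D_1>0$. The left side of \eqref{mean} is $\omega^2rz\,{\bf e}_1$.

Suppose first that $z>0$. Then \eqref{mean} reads $\omega^2=\widehat m_0D_1$, and $\G_k={\bf 0}$ means that $D_k=D_{k+1}=0$. For $\lambda>1$, we have
$$
\lambda-c_j=r^2(u-\cos\theta_j),\qquad \lambda+c_j=r^2(v+\cos\theta_j),
$$
where $u=1+(\lambda-1)/r^2$ and $v=(\lambda+1)/r^2-1$ both exceed $1$. Insert \eqref{green} and \eqref{split} in the definition of $D_k$, and take $u$ as the variable in the first integral. For $k=\overline{1,h}$, this gives
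\begin{equation}\label{PN}
r^2D_k=P_k(r)+(-1)^{k-1}N_k(r),
\end{equation}
where
$$
P_k(r)=-\int_1^\infty w\bigl(1+r^2(u-1)\bigr)f_k'(u)\,du,
$$
$$
N_k(r)=-\int_1^\infty\frac{w(\lambda)}{\lambda+1}\,(v+1)g_k'(v)\,d\lambda.
$$
Both integrals are positive by Lemma \ref{sums}, so $D_k>0$ for every odd $k\le h$.

If $1\le k<h$, one of $k,k+1$ is such an index, and thus $\G_k\ne{\bf 0}$. For $k=h$, the relation $S_{n-k}=S_k$ yields $D_{h+1}=-D_h$ when $n$ is even and $D_{h+1}=0$ when $n$ is odd. Therefore the only mode that the masses can contain besides their mean is $\pm h$, and it is allowed exactly when $D_h=0$. This requires $h$ to be even, i.e.\ $n\equiv0$ or $1\pmod4$.

Let $h$ be even. The function $w$ is strictly decreasing and tends to infinity at $1$. Hence $P_h$ is strictly decreasing and, by monotone convergence, tends to infinity as $r\to0$. Since $v$ decreases as $r$ grows, Lemma \ref{sums} shows that $N_h$ is increasing. By \eqref{PN}, $r^2D_h$ is strictly decreasing and is positive for small $r$. It will have exactly one zero in $(0,1)$ if it is negative near $r=1$.

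For $n$ even, the term $j=h$ of $D_h$ is $-2A(1-2r^2)$. It tends to $-\infty$ as $r\to1$, while the other terms stay bounded. For $n$ odd, $D_h$ is continuous at $r=1$, and
$$
\cos(h-1)\theta_j-\cos h\theta_j=2(-1)^{j-1}\sin\theta_j\sin x_j,\qquad x_j=\pi j/n.
$$
So at $r=1$ we have
$$
D_h=\sum_{j=1}^h(-1)^{j-1}\bigl[\csc x_j+\chi(x_j)\bigr],\qquad \chi(x)=\frac{\sin x}{\cos^2x}.
$$
On $(0,\pi/2)$ the cosecant decreases and $\chi$ increases. As $h$ is even,
$$
D_h\le\csc x_1+\chi(x_{h-1})-\chi(x_h)=\frac1{\sin2y}+\frac{\cos3y}{\sin^23y}-\frac{\cos y}{\sin^2y},
$$
where $y=\pi/(2n)$. Since $\sin y\le1/2$, we have $\sin3y\ge2\sin y$ and $\cos^2y\ge3/4$. The first two fractions are then at most $1/3$ and $1/4$ of the third, so $D_h<0$. This proves the existence and uniqueness of $r_n$, and Criterion \ref{crit} gives \eqref{masses}.

It remains to exclude the equator, $z=0$. This case is known, \cite{YZ}, and we give a short argument. Here $n$ must be odd, to avoid antipodal pairs, and by \eqref{G} the condition $\G_k={\bf 0}$ means that $S_{k-1}=S_{k+1}$. Since $A(c_j)=2^{3/2}(1-\cos\theta_{2j})^{-3/2}$ and
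$$
(1-c)^{-3/2}=\frac2\pi\int_1^\infty\frac{du}{\sqrt{u-1}\,(u-c)^2},
$$
the inequalities $f_l'<0$ imply that $S_0>S_2>\dots>S_{2h}$. Every residue modulo $n$ is one of $0,\pm2,\dots,\pm2h$. So $S_{k-1}=S_{k+1}$ forces $k-1\equiv\pm(k+1)$, that is, $k\equiv0$. Thus the masses are equal, and the theorem is proved.
\end{proof}

For $n$ even, formula \eqref{masses} describes two arbitrary masses that alternate. For $n$ odd, it gives $n$ distinct masses for all but finitely many values of $\arg b$.

\medskip

\noindent{\it Remark}. We have $r_4^2=2/3$ and $r_5^2=4/5$, which give the square and the pentagon of the Introduction. Their mutual cosines are $\pm1/3$ and $\pm1/\sqrt5$, respectively, so all the coefficients $A(c_{ij})$ coincide. The acceleration of each body then depends on the masses only through the vector $\sum m_j\q_j$, and the term $\operatorname{Re}(b\zeta^{2j})$ does not change this vector.

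\medskip

\noindent{\it Remark}. Theorem 2 of \cite{Diacu} states that a regular polygonal orbit must have equal masses. Its proof takes a certain symmetric matrix with zero diagonal to be positive definite. That matrix is singular at $r=r_n$, so the statement has the exceptions listed above. The pentagon must likewise be excepted from the five-body statement for the sphere in \cite{Tib}.

\section{Choreographies with at most five bodies}

We now make no assumption about the motion and show that, on surfaces, the square and the pentagon are the only perverse choreographies with few bodies. The proof uses a Pfaffian, as in the collinear inverse problem, \cite{AM}, and a factorization of Dziobek's type, whose spherical form appears in \cite{Zhu}.

\begin{theorem}\label{few}
There is no perverse choreography with $n\le3$ in ${\bf S}^d$ or ${\bf H}^d$, and none with $n\le5$ in ${\bf H}^2$. Every perverse choreography of ${\bf S}^2$ with $n=4$ or $5$ is rigid, and is therefore the one given by Theorem \ref{rigid}.
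\end{theorem}

\begin{proof}
By Criterion \ref{crit}, some $\G_k$ with $1\le k\le h$ vanishes identically. Recall that the vectors $\F_j$ are real and nonzero. So $\G_1\ne{\bf 0}$ for $n=2,3$, and also for $n=4$, where $\operatorname{Re}\G_1=-\F_2$. We are left with $n=4$, $k=2$, and with $n=5$, in both cases on a surface.

Fix an instant and write $A_{ij}=A(c_{ij})$. Evaluating $\G_k$ at the $n$ shifted times, we get
\begin{equation}\label{static}
\sum_{j\ne i}\zeta^{kj}A_{ij}(\q_j-c_{ij}\q_i)={\bf 0}\quad\text{for every }i.
\end{equation}
For $n=5$, we may multiply the labels by a unit modulo $5$, and so assume in \eqref{static} that $k=2$.

We first show that the bodies are not on a geodesic. Otherwise let $\phi_i$ be their arc-length coordinates, and let $s_{ij}$ be $\sin(\phi_j-\phi_i)$ or $\sinh(\phi_j-\phi_i)$, according to the curvature. Put $\psi(x)=x/|x|^3$. By \eqref{static}, the vector $(\zeta^{2j})$ and its conjugate lie in the kernel of the real skew-symmetric matrix with off-diagonal entries $\psi(s_{ij})$. For both $n=4$ and $n=5$, the rank of this matrix is thus less than $4$. But the Pfaffian of its first $4\times4$ block is
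$$
\psi(s_{01}s_{23})+\psi(-s_{02}s_{13})+\psi(s_{03}s_{12}).
$$
The three arguments are nonzero and add up to zero. Two of them have the same sign, and the third is the largest in absolute value. Hence the Pfaffian is not zero, a contradiction.

The vectors $\q_j$ therefore span $\mathbb R^3$, and their complex linear relations form a space of dimension $n-3$. Equation \eqref{static} provides a relation $\rho^i$ whose $j$th entry, for $j\ne i$, is $\zeta^{2j}A_{ij}$. We claim that all the $\rho^i$ are proportional. This is clear for $n=4$. For $n=5$, the relations $\rho^i$ and $\overline{\rho^i}$ are independent, so $\rho^l=\alpha\rho^i+\beta\overline{\rho^i}$. For the three indices $j\ne i,l$, the numbers $\alpha+\beta\zeta^{-4j}=A_{lj}/A_{ij}$ are real. A line cannot contain three points of a circle, so $\beta=0$, as claimed.

The matrix with rows $\zeta^{2i}\rho^i$ is thus symmetric and of rank one. Writing its entries as $\zeta^{2i}y_i\,\zeta^{2j}y_j$, we obtain
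\begin{equation}\label{dziobek}
A_{ij}=y_iy_j\quad(i\ne j),\qquad \sum_j\zeta^{2j}{\bf V}_j={\bf 0},\quad {\bf V}_j=y_j\q_j.
\end{equation}
Since $y_i^2=A_{ij}A_{il}/A_{jl}$, the $y_i$ can be taken positive, and they are continuous in time. Put $\tau_j=y_j^{2/3}$. For a fixed $i$, let ${\bf X}_j$ be the projection of ${\bf V}_j$ on the tangent plane at $\q_i$, which is Euclidean for both curvatures. Then ${\bf X}_i={\bf 0}$ and
\begin{equation}\label{length}
|{\bf X}_j|=y_jA_{ij}^{-1/3}=\tau_j\tau_i^{-1/2},\qquad j\ne i.
\end{equation}
We will show that all the $\tau_j$ are equal and deduce the shape of the configuration.

Let $n=4$. By \eqref{dziobek}, the absolute value $\Delta$ of the determinant of three of the ${\bf V}_j$ does not depend on the triple. The three vectors $(-1)^j{\bf X}_j$, $j\ne i$, are the sides of a triangle of area $\Delta/(2y_i)$. If $\{i,j,l,p\}=\{0,1,2,3\}$, Heron's formula and \eqref{length} give
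$$
\tau_i\bigl[-\tau_j^4+2\tau_j^2(\tau_l^2+\tau_p^2)-(\tau_l^2-\tau_p^2)^2\bigr]=4\Delta^2.
$$
Exchange $i$ with $j$ and subtract. We see that $\tau_i\ne\tau_j$ implies
\begin{equation}\label{heron}
\tau_i^2+\tau_i\tau_j+\tau_j^2=2(\tau_l^2+\tau_p^2)+\frac{(\tau_l^2-\tau_p^2)^2}{\tau_i\tau_j},
\end{equation}
and in particular $\tau_i^2+\tau_j^2>\tau_l^2+\tau_p^2$. This inequality fails when $\tau_i$ is the smallest and $\tau_j$ the second largest of the four numbers. So the three smallest are equal. By \eqref{heron}, the ratio of the largest to them is $1$ or $(\sqrt{13}-1)/2$.

The ratios $\tau_{i+1}/\tau_i$ thus take finitely many values and are constant in time. A time shift by $T/4$ permutes them cyclically, and their product is $1$, so they all equal $1$. By \eqref{dziobek}, all the $|c_{ij}|$ have a common value, different from $1$, and $\q_0+\q_2=\q_1+\q_3$. Multiplying this relation by $\q_i$ yields $c_{i,i+1}+c_{i,i-1}-c_{i,i+2}=1$. The only possibility is $c_{i,i\pm1}=1/3$ and $c_{i,i+2}=-1/3$. Hence $\sigma=1$, and the bodies form the square of radius $r_4$.

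Let $n=5$. By \eqref{dziobek} and its conjugate, ${\bf V}_j={\bf a}+{\bf b}\cos\theta_j+{\bf c}\sin\theta_j$ for some real vectors ${\bf a},{\bf b},{\bf c}$. Therefore
$$
{\bf V}_{i\pm2}-{\bf V}_{i\mp1}=\varphi({\bf V}_{i\pm1}-{\bf V}_i),\qquad \varphi=2\cos(\pi/5),
$$
and so ${\bf X}_{i\pm2}={\bf X}_{i\mp1}+\varphi{\bf X}_{i\pm1}$. Subtracting the squared lengths of these two vectors, and using $\varphi^2-1=\varphi$ and \eqref{length}, we get
$$
\tau_{i+2}^2-\tau_{i-2}^2=\varphi(\tau_{i+1}^2-\tau_{i-1}^2)\quad\text{for every }i.
$$
A Fourier mode $l\not\equiv0$ of the sequence $(\tau_j^2)$ would require $2\cos\theta_l=\varphi$, which is false. So the $\tau_j$ are equal.

It follows that ${\bf V}_j\odot{\bf V}_j$ is independent of $j$. A trigonometric polynomial of degree at most $2$ that takes the same value at five points is constant. Hence ${\bf a},{\bf b},{\bf c}$ are mutually orthogonal and ${\bf b}\odot{\bf b}={\bf c}\odot{\bf c}$. Consequently $c_{ij}=1-\varrho(1-\cos\theta_{i-j})$ for some $\varrho\ne0$. Then $c_{01}\ne c_{02}$, whereas $|c_{01}|=|c_{02}|$ by \eqref{dziobek}. So $c_{01}=-c_{02}$, which gives $\sigma=1$ and $\varrho=4/5$. The bodies form the regular pentagon of radius $r_5$.

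In both cases the shape is constant, so $\q_j(t)=R(t){\bf p}_j$, with $R(t)\in SO(3)$ and ${\bf p}_j=\q_j(0)$. Let $\Omega(t)$ be the angular velocity in the moving frame, ${\bf e}$ the unit axis of the polygon $({\bf p}_j)$, and $\omega^2=\widehat m_0D_1$. By the computation of $\G_0$ in Section 4, equation \eqref{mean} says that the tangential parts of
$$
\dot\Omega\times{\bf p}_j+(\Omega\cdot{\bf p}_j)\Omega\qquad\text{and}\qquad\omega^2({\bf e}\cdot{\bf p}_j){\bf e}
$$
agree. In other words, every ${\bf p}_j$ is an eigenvector of the map
$$
{\bf p}\mapsto\dot\Omega\times{\bf p}+(\Omega\cdot{\bf p})\Omega-\omega^2({\bf e}\cdot{\bf p}){\bf e}.
$$
There are at least four vectors ${\bf p}_j$, any three of them independent, so the map is a multiple of the identity. Its symmetric part has rank at most $2$, so the map is zero. Thus $\dot\Omega={\bf 0}$ and $\Omega=\pm\omega{\bf e}$, which means that the choreography is rigid.
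\end{proof}

\section{Knotted choreographies on the $3$-sphere}

In this last section we construct perverse choreographies whose configurations lie in no $2$-sphere. We view ${\bf S}^3$ as a subset of $\mathbb C^2$ and consider the curves
\begin{equation}\label{knot}
\q(t)=\bigl(\sqrt a\,e^{\mathrm i\mu\omega t},\ \sqrt b\,e^{\mathrm i\nu\omega t}\bigr),\qquad 0<a<1,\quad b=1-a,
\end{equation}
where $2\le\mu<\nu$ are coprime integers. Such a curve is the torus knot of type $(\mu,\nu)$. Relative equilibria with two rotations were studied in \cite{Diacu3} and \cite{DSZ}. As in those papers, only the difference of the squared frequencies enters the equations, and this is what allows the curve to close.

Let $n$ be even, and put $\alpha_j=\cos\mu\theta_j$ and $\beta_j=\cos\nu\theta_j$. Then $c_{0j}=a\alpha_j+b\beta_j$, which is less than $1$ for $j\not\equiv0$. With $j$ running from $1$ to $n-1$, define
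$$
E(a)=\sum_{j\ {\rm even}}(\alpha_j-\beta_j)A(c_{0j}),\qquad O(a)=\sum_{j\ {\rm odd}}(\alpha_j-\beta_j)A(c_{0j}).
$$

\begin{criterion}\label{crit2}
Suppose that the configuration is nonsingular and that $E(a)=O(a)>0$. Then, for any $m,m'>0$, the curve \eqref{knot} defines a choreography with masses $m,m',\dots,m,m'$, provided that
$$
(\nu^2-\mu^2)\omega^2=(m+m')O(a).
$$
The same holds if $A$ is replaced by $A_*$ in \eqref{motion} and in the sums $E$ and $O$.
\end{criterion}

\begin{proof}
It is enough to consider $t=0$. Let ${\bf n}=(b\sqrt a,-a\sqrt b)$. The left side of \eqref{mean} is $(\nu^2-\mu^2)\omega^2{\bf n}$, and
$$
\F_j+\F_{n-j}=2(\alpha_j-\beta_j)A(c_{0j})\,{\bf n}.
$$
Since $j$ and $n-j$ have the same parity, $\G_0=(E+O){\bf n}$ and $\G_h=(E-O){\bf n}$. Alternating masses have only the modes $0$ and $h$. Criterion \ref{crit}, whose proof does not use the form of $A$, now applies.
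\end{proof}

We begin with the cotangent potential.

\begin{theorem}\label{prism}
Let $\mu<\nu$ be coprime positive integers, with $\mu$ divisible by $4$, and let $N\ge3$ be a divisor of $\nu$. For any $m,m'>0$, system \eqref{motion} on ${\bf S}^3$ has a choreography of $n=4N$ bodies, with masses $m,m',\dots,m,m'$, on a torus knot of type $(\mu,\nu)$. The bodies lie at the vertices of the product of a regular $N$-gon and a square.
\end{theorem}

\begin{proof}
Both $N$ and $\nu/N$ are odd, so $\beta_j=\cos(\pi j/2)$. As $j$ runs through a residue class modulo $4$, the angle $\mu\theta_j$ runs through the multiples of $2\pi/N$, while $\nu\theta_j$ stays fixed modulo $2\pi$. This gives the product structure. Put $\gamma_k=\cos(2\pi k/N)$. None of these numbers equals $-1$, so there are no antipodal pairs. We have
$$
O(a)=2\sum_{k=0}^{N-1}\gamma_kA(a\gamma_k),
$$
$$
E(a)=\sum_{k=0}^{N-1}(1+\gamma_k)A(a\gamma_k-b)-\sum_{k=1}^{N-1}(1-\gamma_k)A(a\gamma_k+b).
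$$

The function $A$ is a power series in $c^2$ with positive coefficients. Expanding the cosines in exponentials shows that $\sum_k\gamma_k^p\ge0$ for every $p\ge1$, with strict inequality for the odd exponent $p=N$. Therefore $O>0$ on $(0,1)$.

Next we use that $A(\pm(1-\epsilon))\sim(2\epsilon)^{-3/2}$ as $\epsilon\to0$. When $a\to0$, the sum $O$ stays bounded, and $(2a)^{3/2}E$ tends to
$$
\sum_{k=0}^{N-1}(1+\gamma_k)^{-1/2}-\sum_{k=1}^{N-1}(1-\gamma_k)^{-1/2}
=\frac1{\sqrt2}\Bigl[1+2\sum_{l=1}^{N-1}(-1)^{l-1}\csc\frac{\pi l}{2N}\Bigr].
$$
This limit is positive because the cosecants decrease. When $b\to0$, only the terms with $k=0$ are unbounded, so $E\sim2(4b)^{-3/2}$ and $O\sim2(2b)^{-3/2}$. Thus $E-O$ is positive near $a=0$ and negative near $a=1$. At any of its zeros, Criterion \ref{crit2} provides the desired orbit.
\end{proof}

The cotangent potential is singular at antipodal pairs, and the proofs of Theorems \ref{rigid} and \ref{prism} made use of this fact. One may wonder whether perverse choreographies are due to it. They are not. We now pass to the potential \eqref{greenpot}, which is singular only at collisions, i.e.\ we replace $A$ by $A_*$ in system \eqref{motion}.

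\begin{theorem}\label{allknots}
Consider the $n$-body problem on ${\bf S}^3$ with the potential \eqref{greenpot}. Let $2\le\mu<\nu$ be coprime, and let $n$ be a sufficiently large multiple of $2\mu$. Then, for any $m,m'>0$, there is a choreography with masses $m,m',\dots,m,m'$ on a torus knot of type $(\mu,\nu)$. If $\mu=2$, we may take $n=4\nu$. In particular, the trefoil carries a perverse choreography of twelve bodies.
\end{theorem}

\begin{proof}
Let $2\mu$ divide $n$. As $a\to1$, the unbounded terms of $E$ and $O$ are those with $\alpha_j=1$, i.e.\ those whose index is one of the $\mu-1$ nonzero multiples of $n/\mu$. These indices are even and have $\beta_j<1$. Hence $E-O\to+\infty$. Moreover, $E$ is nondecreasing, since $A_*$ is increasing and each term of $E$ has the form $xA_*(\beta_j+ax)$. It is therefore enough to find a value $a_0$ such that
\begin{equation}\label{goal}
0<E(a_0)<O(a_0).
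\end{equation}
Indeed, $E-O$ will then vanish at some $a>a_0$, where $E>0$, and Criterion \ref{crit2} will apply.

Take $a_0=1/2$. The terms of the two sums are the values at $\theta_j$ of the function
$$
\Phi(\theta)=(\cos\mu\theta-\cos\nu\theta)\,A_*\Bigl(\frac{\cos\mu\theta+\cos\nu\theta}2\Bigr),
$$
which is continuous on $(0,2\pi)$. By \eqref{split}, $A_*-A$ is bounded near $1$. Expanding at the ends of the interval, we obtain
$$
\Phi(\theta)=\frac C\theta+\frac C{2\pi-\theta}+\Psi(\theta),\qquad C=\frac{\sqrt2\,(\nu^2-\mu^2)}{(\mu^2+\nu^2)^{3/2}}>0,
$$
with $\Psi$ bounded and continuous. Consequently
$$
\frac{E(a_0)}n=\frac C\pi\sum_{j\ {\rm even}}\frac1j+\frac1n\sum_{j\ {\rm even}}\Psi(\theta_j),
$$
and the same formula, with odd indices, holds for $O(a_0)/n$. As $n\to\infty$, the two Riemann sums of $\Psi$ have the same finite limit. So
$$
\frac{E(a_0)}n\to+\infty,\qquad \frac{O(a_0)-E(a_0)}n\to\frac C\pi\log2>0,
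$$
which proves \eqref{goal} for large $n$.

Finally, let $\mu=2$ and $n=4\nu$, so that $\alpha_j=\cos(\pi j/\nu)$ and $\beta_j=\cos(\pi j/2)$. For odd $j$ we have $\beta_j=0$, and the corresponding $\alpha_j$ add up to zero. Hence
$$
O(a)=\sum_{j\ {\rm odd}}\alpha_j\bigl[A_*(a\alpha_j)-A_*(0)\bigr]>0,\qquad 0<a<1.
$$
As $a\to0$, the unbounded terms are those with $j$ divisible by $4$, and they make $E-O$ tend to $-\infty$. Since $E-O\to+\infty$ as $a\to1$, Criterion \ref{crit2} applies at some point of $(0,1)$, and the proof is complete.
\end{proof}

\end{document}
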